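\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\D}{\mathbb{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\arsinh}{\operatorname{arsinh}}

\begin{document}

\title{A Two-Sided Estimate for Products of Free Unitary Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines, up to absolute constant factors, the Kolmogorov and
total variation distances between the distribution of an arbitrary product of
free unitary operators and the uniform law. It also gives convergence criteria
for arbitrary triangular arrays, and the best possible bounds on the density of
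the product in terms of the expectations of the factors.
\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_n$ be free unitary operators. Each of them has a spectral
distribution $\mu_i$ on the unit circle, and the distribution of their product
is the free multiplicative convolution
$\mu=\mu_1\boxtimes\cdots\boxtimes\mu_n$. Multiplication spreads the spectrum,
so we expect $\mu$ to be close to the uniform law $m$. For the partial products
of a fixed infinite sequence, \citet{kargin} found exactly when weak convergence
to $m$ takes place. His conditions amount to the following: two factors have zero
expectation, or one factor is uniform, or $\sum_i(1-|EX_i|)=\infty$.

How far from uniform is a given finite product? Can we find the order of this
distance, from above and from below, with no assumptions on the factors?

To state the answer, we need some distances. For a probability measure $\sigma$
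on the circle, let $c_k(\sigma)=\int\xi^k\,d\sigma(\xi)$ and
$\psi_\sigma(z)=\sum_{k\ge1}c_k(\sigma)z^k$. Let $p_\sigma=d\sigma/dm$, and put
\begin{align*}
K(\sigma)&=\sup_{\text{arcs }I}|\sigma(I)-m(I)|,&
N(\sigma)&=\min\{1,\|p_\sigma-1\|_\infty\},\\
V(\sigma)&=\sup_{\text{Borel }I}|\sigma(I)-m(I)|,&
W(\sigma)&=\min\Big\{1,\,2\sup_{|z|<1}|\psi_\sigma(z)|\Big\},
\end{align*}
with $N(\sigma)=1$ if $\sigma$ has no density. Thus $K$ is the Kolmogorov
distance to $m$ and $V$ is the total variation distance. The distance $N$
controls the density uniformly, and $W$ controls the density together with its
conjugate function. We have $K\le V\le N\le W$.

Let $n\ge2$ and $a_i=|EX_i|$. Since $\boxtimes$ is commutative, we can label the
factors so that
\[
a_1\le a_2\le\cdots\le a_n .
\]
If $a_2=0$, then $\mu=m$ \citep{kargin} and there is nothing to estimate, so we
always take $a_2>0$. Define
\[
b=a_2\cdots a_n,\qquad q=a_3\cdots a_n,\qquad
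\kappa=1+b-q^2\,|E(X_1^2)|\,|E(X_2^2)|,
\]
where an empty product equals $1$. Note that $b\le\kappa\le2$. Finally, let
$\lambda$ be the probability measure with moments
\[
c_k(\lambda)=E(X_1^k)\,(EX_2\cdots EX_n)^k,\qquad k\ge1,
\]
and let $\Delta=\sup_{k\ge1}|c_k(\lambda)|$. Up to a rotation, $\lambda$ is the
classical convolution of $\mu_1$ with the Poisson kernel of radius $b$. We write
$A\asymp B$ if $cB\le A\le CB$ for positive constants $c$ and $C$.

\begin{theorem}\label{main}
For all free unitary operators $X_1,\ldots,X_n$, labelled as above,
\[
K(\mu)\asymp\frac{K(\lambda)}{\kappa},\qquad
V(\mu)\asymp\frac{V(\lambda)}{\kappa},\qquad
W(\mu)\asymp\frac{W(\lambda)}{\kappa^2},
\]
with absolute constants. If $b\le1-\varepsilon$, then also
$N(\mu)\asymp N(\lambda)/\kappa^2$, with constants that depend only on
$\varepsilon>0$. The dependence on $\varepsilon$ cannot be removed.
\end{theorem}

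So the order of the distance does not change if we keep the factor with the
smallest expectation and replace all the others by one Poisson kernel. The only
correction is $\kappa$. It is small only when two factors are close to centered
symmetries and the product of the rest is close to a scalar. The constants do
not depend on $n$, so the theorem applies to any triangular array.

\begin{corollary}\label{arrays}
Consider any sequence of finite families of free unitary operators, each
labelled as above. Along this sequence:\newline
(i) $\mu\to m$ weakly if and only if $b^kE(X_1^k)\to0$ for every $k\ge1$;\newline
(ii) $\mu\to m$ in total variation if and only if $\lambda$ does;\newline
(iii) if $\limsup b<1$, then weak convergence to $m$ implies convergence in total
variation, and $N(\mu)\to0$ if and only if $\Delta/\kappa^2\to0$.\newline
In addition, $V(\mu)\le Cb$ for every family, with an absolute constant $C$.
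\end{corollary}

If only the numbers $a_i$ are known, then the extreme values of the density can
be found exactly.

\begin{theorem}\label{exact}
Suppose that $\sum_{i=1}^n(1-a_i)>2$, and let $s_*$ be the unique positive
solution of
\[
\sum_{i=1}^n\arsinh(a_i\sinh s)=(n-2)s .
\]
Then $\mu$ has a real-analytic density, and
\[
\tanh s_*\le p_\mu\le\coth s_* .
\]
For all such $a_1,\ldots,a_n$, each bound is attained by measures $\mu_i$ with
at most two atoms. If $\sum(1-a_i)\le2$, then there are factors with these $a_i$
for which $\mu$ has no bounded density, and factors for which $\mu$ dominates no
positive multiple of $m$.
\end{theorem}

For long products, $\lambda$ gives not only the order of $\mu-m$ but also its
leading term.

\begin{theorem}\label{asymp}
(i) There are absolute constants $q_1>0$ and $C$ such that, if $q\le q_1$, then
$\|p_\mu-p_\lambda\|_\infty\le Cq^{1/4}\Delta$.

(ii) Let $X_1,X_2,\ldots$ be free unitary operators, in any order, and let
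$\mu^{(n)}$ and $\lambda^{(n)}$ correspond to the first $n$ of them. Suppose
that $\mu^{(n)}\to m$ weakly. Then either $\mu^{(n)}=m$ for all large $n$, or
$\mu^{(n)}$ has a real-analytic density $p_n$ for all large $n$ and
\[
\|p_n-1\|_\infty\sim\|p_{\lambda^{(n)}}-1\|_\infty\to0 .
\]
If $\inf_i|EX_i|>0$, then $\|p_n-1\|_\infty\sim2\prod_{i\le n}|EX_i|$. If
$EX_j=0$ for exactly one $j$, and $E(X_j^k)$ is the first non-zero moment of
$X_j$, then
\[
\|p_n-1\|_\infty\sim2\,|E(X_j^k)|\prod_{i\le n,\ i\ne j}|EX_i|^k .
\]
\end{theorem}

Several authors have studied convergence of free convolutions to $m$. Besides
the criterion quoted above, \citet{kargin} gave upper bounds for the moments of
$\mu$ when the $a_i$ are bounded away from zero. \citet{bw} and \citet{cg}
developed the theory of weak convergence for infinitesimal arrays, and the
first of these papers contains a criterion for the limit to be $m$.
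\citet{zhong} proved uniform convergence of densities for the powers of a fixed
measure, and for a fixed measure multiplied by a free convolution semigroup.
\citet{awz} proved it for arrays with identically distributed rows. \citet{bhwz}
obtained convergence of densities for infinitesimal arrays that are not
identically distributed, but their theorem excludes the limit $m$. The results
above require neither infinitesimality nor identical distribution, and they
supply matching upper and lower bounds for each finite product.

Measures concentrated on $\pm1$ show why $\kappa$ is needed. Take two of them
with a small mean $a$, and a third with mean $1-\alpha$, where
$0\le\alpha\le1/2$. All four distances from $\lambda$ to $m$ have order $a^2$,
and $\kappa\asymp a+\alpha$. Hence $V(\mu)\asymp a^2/(a+\alpha)$, which varies
from $a$ to $a^2$. As $a\to0$, we always have convergence in total variation,
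but the densities converge uniformly if and only if $\alpha/a\to\infty$.

Section \ref{background} recalls the known results that we use, and Section
\ref{outline} divides the proof of Theorem \ref{main} into cases. Section
\ref{auxiliary} collects lemmas. Section \ref{analysis} treats the cases and
derives the other results, assuming one key estimate, which is proved in Section
\ref{keysection}. Section \ref{conclusion} contains final remarks.

\section{Definitions and Background}\label{background}

Let $\D$ be the open unit disc, and let $\|f\|=\sup_\D|f|$.

\begin{definition}
A \emph{Schur function} is an analytic function $f$ on $\D$ with $\|f\|\le1$.
The \emph{pseudo-hyperbolic distance} on $\D$ is
$\rho(x,y)=|x-y|/|1-\bar yx|$.
\end{definition}

By the Schwarz--Pick lemma, an analytic self-map of $\D$ does not increase
$\rho$ \citep[Section I.1]{garnett}. It follows that a Schur function with
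$|f(0)|=a$ satisfies $|f'(0)|\le1-a^2$ and
\begin{gather}
a-|w|\le|f(w)|\le\frac{a+|w|}{1+a|w|},\label{sp1}\\
|f(w)-f(0)|\le\frac{(1-a^2)|w|}{1-|w|},\qquad
|f(x)-f(y)|\le2\rho(x,y).\label{sp2}
\end{gather}

The Poisson transform of a probability measure $\sigma$ is
\begin{equation}\label{poisson}
\int\frac{1-|z|^2}{|1-\xi z|^2}\,d\sigma(\xi)=1+2\re\psi_\sigma(z)
=\re\frac{1+\eta_\sigma(z)}{1-\eta_\sigma(z)},\qquad
\eta_\sigma=\frac{\psi_\sigma}{1+\psi_\sigma}.
\end{equation}
Since it is positive, $\eta_\sigma(z)=zh_\sigma(z)$ for a Schur function
$h_\sigma$. We have $h_\sigma(0)=c_1(\sigma)$ and
$h_\sigma'(0)=c_2(\sigma)-c_1(\sigma)^2$. Moreover, $|\eta_\sigma|\le2|\psi_\sigma|$
everywhere, and $|\psi_\sigma|\le2|\eta_\sigma|$ wherever $|\eta_\sigma|\le1/2$.
Hence
\begin{equation}\label{Weta}
W(\sigma)\asymp\|\eta_\sigma\| .
\end{equation}
Formula (\ref{poisson}) also shows that
$N(\sigma)=\min\{1,2\|\re\psi_\sigma\|\}$ and that
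\begin{equation}\label{lip}
|D(\sigma)-D(\sigma')|\le2\|\psi_\sigma-\psi_{\sigma'}\|
\qquad\text{for }D=K,V,N,W.
\end{equation}

We will use the classical weak-type inequality: the radial maximal functions of
the Poisson and conjugate Poisson integrals of a real measure of total variation
$A$ exceed $t$ on a set of measure at most $CA/t$
\citep[Sections I.5 and III.2]{garnett}. Applied to $\sigma-m$, it gives
\begin{equation}\label{weak}
m\Big\{\xi:\sup_{0<r<1}|\eta_\sigma(r\xi)|>t\Big\}\le\frac{CV(\sigma)}{t}.
\end{equation}

We write $\psi_i$, $\eta_i$, $h_i$ for the functions associated with $\mu_i$. The
multiplication theorem of \citet{voiculescu} says that, if all $EX_i\ne0$, then
\begin{equation}\label{voic}
\frac{\eta_\mu^{-1}(y)}{y}=\prod_{i=1}^n\frac{\eta_i^{-1}(y)}{y}
\end{equation}
near $y=0$. We need its global form, known as subordination. It is due to
\citet{biane98}, and the approach by fixed points is due to \citet{bb}; see also
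\citet{cg} for the use of Schur functions. We include a short derivation for $n$
factors. It rests on the theorem of \citet{eh}: an analytic map of a bounded
domain in $\mathbb{C}^n$ into a compact subset of that domain has a unique fixed
point, and its iterates converge to this point.

\begin{proposition}\label{subord}
For $z\in\D$, the map $T_z:\D^n\to\D^n$ given by
$T_z(w)_i=z\prod_{j\ne i}h_j(w_j)$ has a unique fixed point
$(\omega_1(z),\ldots,\omega_n(z))$. It is analytic in $z$, and
$\eta_\mu=\eta_i\circ\omega_i$ and $\psi_\mu=\psi_i\circ\omega_i$ for every $i$.
\end{proposition}

\textbf{Proof:} The fixed point exists and is unique by the Earle--Hamilton
theorem. The iterates that start at $0$ are bounded and analytic in $z$, so
their limit is analytic. The function
$y(z)=z\prod_jh_j(\omega_j)$ equals $\eta_i(\omega_i)$ for every $i$, and
$\prod_i\omega_i=zy^{n-1}$. If all $EX_i\ne0$, then (\ref{voic}) gives
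$\eta_\mu^{-1}(y(z))=z$ near $0$, so $y=\eta_\mu$. The Taylor coefficients of
both $y$ and $\eta_\mu$ are polynomials in the moments of the $\mu_i$. Hence the
general case follows if we replace $\mu_i$ by its mixture with a small point mass
and pass to the limit. QED.

\section{Outline of the Proof}\label{outline}

Multiplying a factor by a scalar of modulus one rotates $\mu$ and $\lambda$ by
the same angle and does not change $\kappa$. We may therefore assume that
$EX_i=a_i$. If $b=1$, then $\mu=\lambda$ and $1\le\kappa\le2$, and Theorem
\ref{main} is trivial. So in its proof we take $0<b<1$.

Let $\nu=\mu_2\boxtimes\cdots\boxtimes\mu_n$ and $H=h_\nu$, so that $H(0)=b$.
Proposition \ref{subord}, applied to the pair $\mu_1,\nu$, gives Schur functions
$u=u(z)$ and $v=v(z)$ such that
\begin{equation}\label{uv}
u=h_1(zv),\qquad v=H(zu),\qquad \eta_\mu(z)=zuv=\eta_1(zv).
\end{equation}
On the other hand, $\eta_\lambda(z)=\eta_1(zb)$. The problem is thus to measure
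the effect of replacing $v$ by $b$.

We will choose small absolute constants $\delta_0$ and $q_0$, and then put
$\beta=\min\{2^{-12},\delta_0,q_0/2\}$. The cases are as follows.

Case I \ $b\ge\beta$.

Case II \ $b<\beta$ and $\Delta\le\delta_0b^2$.

Case III \ $b<\beta$ and $\Delta>\delta_0b^2$.

\qquad Subcase III.1 \ $q\le q_0$.

\qquad Subcase III.2 \ $q>q_0$.

In Case I the measure $\lambda$ may be very irregular, and we compare $\eta_\mu$
with $\eta_\lambda$ on one radius at a time. In Case II the difference
$\mu-\lambda$ is uniformly much smaller than $\lambda-m$. In Case III the first
two moments decide the answer, which is expressed through
\[
R=a_1b+b^2 .
\]
The number $\kappa$ can approach zero only in Subcase III.2. The letters $c$ and
$C$ denote positive constants that may change from line to line. They are
absolute unless we say otherwise.

\section{Auxiliary Lemmas}\label{auxiliary}

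We first express $K$ and $V$ in analytic terms. Let
\[
L_\sigma(z)=\sum_{k\ge1}\frac{c_k(\sigma)}{k}z^k,\quad
\ell_\sigma(r)=\sup_{|z|<r}|\im L_\sigma(z)|,\quad
\phi(w)=\Big(1-\re\frac{1+w}{1-w}\Big)_+ .
\]
For $|w|\le1$, $w\ne1$, we have $0\le\phi(w)\le\min\{1,2|w|\}$, and $\phi$ is
Lipschitz on $|w|\le1/2$. The next lemma is classical; part (ii) is a smoothing
inequality of Esseen's type.

\begin{lemma}\label{dist}
(i) $|c_k(\sigma)|\le CkK(\sigma)$ and
$|\psi_\sigma(z)|\le CK(\sigma)/(1-|z|)$.\newline
(ii) $\ell_\sigma(1)\le CK(\sigma)$, and $K(\sigma)\le C(\ell_\sigma(r)+1-r)$ for
$0<r\le1$.\newline
(iii) $V(\sigma)=\int\phi(\eta_\sigma)\,dm$, where $\eta_\sigma$ stands for the
radial limit.
\end{lemma}

\textbf{Proof:} Let $G$ be the $2\pi$-periodic function with mean zero and
$dG=\sigma-m$, and let $M=\|G\|_\infty$. Then $M\le K(\sigma)\le2M$. Integration
by parts gives $c_k(\sigma)=-ik\int_0^{2\pi}e^{ikx}G(x)\,dx$. Hence
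\[
|\psi_\sigma(z)|\le M\int_0^{2\pi}\frac{dx}{|1-ze^{ix}|^{2}}
=\frac{2\pi M}{1-|z|^2},
\]
and (i) follows. The same formula for $c_k$ shows that
$-\pi^{-1}\im L_\sigma(z)$ is the Poisson integral of $G$ at $\bar z$, so
$\ell_\sigma(1)=\pi M$. Since $G(x)+x/2\pi$ is non-decreasing, there is an
interval of length $M$ on which $G\ge M/2$, or one on which $G\le-M/2$. The
Poisson kernel of radius $r$ centered at its midpoint has mass at most
$C(1-r)/M$ outside it. Therefore $\ell_\sigma(r)/\pi\ge M/2-C(1-r)$, which gives
(ii). Finally, $V(\sigma)=\int(1-p)_+\,dm$, where $p$ is the density of the
absolutely continuous part of $\sigma$. So (iii) follows from (\ref{poisson}) and
Fatou's theorem. QED.

\begin{lemma}\label{segment}
We have $\rho(zv,zb)\le|zu|$ and $|h_1(zb)|\le3|u|$ in $\D$. If
$|\eta_\mu|<b^2/4$ on a segment $[0,z_0]$, then on this segment
\[
|zu|\le\frac{2|\eta_\mu|}{b}<\frac b2,\qquad|\eta_\lambda|\le6|\eta_\mu| .
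\]
\end{lemma}

\textbf{Proof:} By the Schwarz--Pick lemma,
$\rho(zv,zb)\le\rho(H(zu),H(0))\le|zu|$. Then (\ref{sp2}) gives
$|u-h_1(zb)|\le2|u|$. By (\ref{sp1}), $|\eta_\mu|=|zu||v|\ge|zu|(b-|zu|)$. So
$|zu|$, which vanishes at the origin, cannot reach the value $b/2$ on the
segment. Hence $|v|\ge b/2$ there. This gives the bound for $|zu|$, and then
$|\eta_\lambda|\le3b|zu|\le6|\eta_\mu|$. QED.

\begin{lemma}\label{smalldelta}
There is an absolute constant $\delta_1>0$ such that, if $b\le2^{-12}$ and
$\delta=\Delta/b^2\le\delta_1$, then
$\|\psi_\mu-\psi_\lambda\|\le C\delta^{1/2}\Delta$.
\end{lemma}

\textbf{Proof:} Define $\delta_1$ by $72\delta_1^{3/4}=1/8$. For $k\ge2$,
\[
|c_k(\mu_1)|b^k\le\min\{\delta b^2,b^k\}\le\delta^{3/4}b^2\,8^{-(k-2)} .
\]
Also $|c_1(\mu_1)|b\le\delta b^2$. Summing the series, we get
$|\psi_1(w)|\le36\delta^{3/4}b^2$ for $|w|\le4b$. By Cauchy's inequality,
$|\psi_1'(w)|\le18\delta^{3/4}b$ for $|w|\le2b$.

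Consider a disc centered at $0$ on which $|\eta_\mu|<b^2/4$. There, Lemma
\ref{segment} and (\ref{sp2}) give $|v-b|\le2|zu|\le b$. Hence
\[
|\eta_\mu|\le2|\psi_1(zv)|\le72\delta^{3/4}b^2\le b^2/8 .
\]
By continuity, the largest such disc is $\D$. It follows that
$|v-b|\le4|\eta_\mu|/b\le C\delta^{3/4}b$, and so
$|\psi_1(zv)-\psi_1(zb)|\le C\delta^{3/2}b^2$. QED.

The next lemma compares arbitrary factors with factors concentrated on $\pm1$.
For $0<t<1$, let $U_i=U_i(t)$ be the positive root of
\begin{equation}\label{quad}
U^2-a_i(1-t)U-t=0,
\end{equation}
and let $Z(t)=t/\prod_iU_i$. Equation (\ref{quad}) gives
$U_i\ge\max\{a_i,\sqrt t\}$ and $U_i-a_i=t(1-a_iU_i)/U_i$. Therefore
\begin{equation}\label{Ubound}
U_i\le a_i+\sqrt t,\qquad U_i\le a_i+t(1-a_i^2)/a_i\quad(a_i>0).
\end{equation}

\begin{lemma}\label{major}
If $Z(t)\ge1$, then $\omega_i$ and $\eta_\mu$ extend analytically to the disc
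$|z|<Z(t)$, where they satisfy $|\omega_i|<t/U_i$ and $|\eta_\mu|<t$.
\end{lemma}

\textbf{Proof:} Let $r_i=t/U_i<1$. Equation (\ref{quad}) is equivalent to
\begin{equation}\label{moeb}
\frac{a_i+r_i}{1+a_ir_i}=U_i .
\end{equation}
By (\ref{sp1}), $|h_i(w_i)|\le U_i$ on the polydisc
$P=\{w:|w_i|<r_i\text{ for all }i\}$. Hence
$|T_z(w)_i|\le|z|\prod_{j\ne i}U_j=r_i|z|/Z(t)$ on $P$. For $|z|<Z(t)$, the map
$T_z$ therefore sends $P$ into a compact subset of $P$. As in Proposition
\ref{subord}, the iterates that start at $0$ converge to an analytic function of
$z$ with values in $P$. Finally, $|\eta_\mu|=|\omega_1h_1(\omega_1)|<r_1U_1=t$.
QED.

In the last two lemmas we use the quantity
\begin{equation}\label{Theta}
\Theta=\sum_{j\ge2}(1-a_j)\frac{b}{a_j}\le\min\{1,\;q\log(e/q)\}.
\end{equation}
The first bound holds because $\Theta$ is the probability that exactly one of
$n-1$ independent events, with probabilities $1-a_j$, occurs. The second holds
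because $b/a_j\le q$ and $\sum_{j\ge3}(1-a_j)\le\log(1/q)$.

\begin{lemma}\label{smallq}
There is an absolute constant $q_0\in(0,1/2)$ such that, if $q\le q_0$, then
$\|\eta_\mu\|\le9R$ and $\|\psi_\mu-\psi_\lambda\|\le C\Theta R$.
\end{lemma}

\textbf{Proof:} Let $t=9R$. Since $R\le2a_2b\le2q$, we can choose $q_0$ so that
$t\le1/4$ and $72\Theta\le\log2$. We have
\[
t\sum_{j\ge2}\frac{1-a_j^2}{a_j^2}\le36\,a_2b\sum_{j\ge2}\frac{1-a_j}{a_j^2}
\le36\Theta .
\]
By (\ref{Ubound}), $\prod_iU_i\le(a_1+\sqrt t)\,be^{36\Theta}\le2(R+3R)<t$. So
Lemma \ref{major} applies and gives the first claim. It also gives
$|\omega_j|\le\min\{1/2,t/a_j\}$ for $j\ge2$. By (\ref{sp2}),
$\sum_{j\ge2}|h_j(\omega_j)/a_j-1|\le72\Theta$. Since
$\omega_1=z\prod_{j\ge2}h_j(\omega_j)$, we obtain
\[
|\omega_1-zb|\le b(e^{72\Theta}-1)\le\min\{b,C\Theta b\}.
\]
The second claim follows because $|\psi_1'(w)|\le a_1+Cb$ for $|w|\le2b$. QED.

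\begin{lemma}\label{second}
We have $c_1(\mu)=c_1(\lambda)=a_1b$, and
\[
|c_2(\mu)-c_2(\lambda)|\le2a_1b,\qquad|c_2(\nu)-q^2c_2(\mu_2)|\le2b .
\]
\end{lemma}

\textbf{Proof:} The fixed point equations give $\omega_j'(0)=a_1b/a_j$ for
$j\ge2$, and hence
\[
\omega_1(z)=bz+z^2a_1b^2\sum_{j\ge2}h_j'(0)/a_j^2+O(z^3).
\]
Substituting this in $\psi_\mu=\psi_1\circ\omega_1$, we find $c_1(\mu)$ and
\[
|c_2(\mu)-b^2c_2(\mu_1)|\le a_1^2b^2\sum_{j\ge2}\frac{1-a_j^2}{a_j^2}
\le2a_1b\,\Theta\le2a_1b .
\]
The last claim is this inequality for the family $X_2,\ldots,X_n$; it is trivial
if $n=2$. QED.

\section{Analysis}\label{analysis}

\textbf{Case I:} $b\ge\beta$.

Here $\beta\le\kappa\le2$, so we must show that the distances of $\mu$ and
$\lambda$ are comparable. We rely on the following estimate, whose proof is
postponed to Section \ref{keysection}. Its constants depend only on $\beta$, and
so they become absolute once $\beta$ is fixed.

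\begin{proposition}\label{key}
There are $t_0\in(0,1/12)$, $\theta>0$ and $C$, depending only on $\beta$, with
the following property. Let $\beta\le b<1$, $0\le t\le t_0$, and $J=[0,z_0]$ with
$1/2\le|z_0|<1$. If one of the functions $|\eta_\mu|$, $|\eta_\lambda|$ is at most
$t$ on $J$, then on $J$ both are at most $6t$, and
\[
|\eta_\mu-\eta_\lambda|\le Ct^{1+\theta},\qquad
|L_\mu-L_\lambda|\le C(1-b)t^2 .
\]
\end{proposition}

\emph{The distance $W$.} Let $t=\min\{\|\eta_\mu\|,\|\eta_\lambda\|\}$. If
$t\le t_0$, then both norms lie in $[t,6t]$. Otherwise both lie in $[t_0,1]$. By
(\ref{Weta}), $W(\mu)\asymp W(\lambda)$. In particular, $\mu=m$ if and only if
$\lambda=m$, and we now exclude this situation.

\emph{The distance $V$.} Let $\tau=\min\{V(\mu),V(\lambda)\}$, and let
$F=|\phi(\eta_\mu)-\phi(\eta_\lambda)|$ on the circle, so that $0\le F\le1$. Fix
$0<t\le t_0$. By (\ref{weak}), the hypothesis of Proposition \ref{key} holds along
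the whole radius that ends at $\xi$, except for $\xi$ in a set of measure at most
$C\tau/t$. Outside this set, $F\le Ct^{1+\theta}$ almost everywhere. Consequently
\[
m\{F>y\}\le C\tau\,y^{-1/(1+\theta)},\qquad0<y\le1 .
\]
The right-hand side is integrable in $y$. By Lemma \ref{dist}(iii),
$|V(\mu)-V(\lambda)|\le\int F\,dm\le C\tau$. Hence $V(\mu)\asymp V(\lambda)$.

\emph{The distance $K$.} Now let $\tau=\min\{K(\mu),K(\lambda)\}$. We must show
that both distances are at most $C\tau$. By Lemma \ref{dist}(i), one of the two
$\eta$-functions satisfies
\begin{equation}\label{Keta}
|\eta(z)|\le\frac{C_1\tau}{1-|z|},\qquad z\in\D,
\end{equation}
with an absolute constant $C_1$. Put $r=1-C_1\tau/t_0$. If $r<1/2$, then $\tau$
is bounded below and we are done. Otherwise Proposition \ref{key} gives
$|L_\mu-L_\lambda|\le C(1-b)$ for $|z|\le r$. By Lemma \ref{dist}(ii), both
distances are then at most $C(\tau+1-b)$.

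This is sufficient unless $x=\tau/(1-b)$ is small, so we may assume that
$12C_1x\le t_0^2$. For $|z|\le\max\{b,1/2\}$, the right-hand side of (\ref{Keta})
is at most $2C_1x$. By Proposition \ref{key}, $|\eta_\lambda(z)|\le12C_1x$ for
$|z|\le b$. That is, $|\eta_1(w)|\le12C_1x$ for $|w|\le b^2$. Hadamard's three
circles theorem, with radii $b^2$, $b$ and $1$, now gives
\[
\|\eta_\lambda\|=\max_{|w|=b}|\eta_1(w)|\le(12C_1x)^{1/2}\le t_0 .
\]
Applying Proposition \ref{key} once more, we get
$\|L_\mu-L_\lambda\|\le C(1-b)x=C\tau$. Lemma \ref{dist}(ii) with $r=1$ completes
the argument.

\emph{The distance $N$.} Suppose that $b\le1-\varepsilon$. By the result for $V$,
\[
\Delta\le2V(\lambda)\le C\min\{N(\mu),N(\lambda)\}.
\]
Let $\alpha=1/(1+\theta)$. Since
$|c_k(\lambda)|\le\Delta^\alpha b^{k(1-\alpha)}$, we have
$\|\eta_\lambda\|\le C_\varepsilon\Delta^\alpha$. If this bound exceeds $t_0$, then
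$N(\mu)$ and $N(\lambda)$ are both bounded below in terms of $\varepsilon$.
Otherwise Proposition \ref{key} gives
$\|\psi_\mu-\psi_\lambda\|\le4\|\eta_\mu-\eta_\lambda\|\le C'_\varepsilon\Delta$, and
(\ref{lip}) shows that $N(\mu)\asymp N(\lambda)$.

\medskip
\textbf{Case II:} $b<\beta$ \textbf{and} $\Delta\le\delta_0b^2$.

If $\Delta=0$, then $\mu_1$, $\mu$ and $\lambda$ are uniform. Otherwise let
$\delta=\Delta/b^2$, and choose $k$ with $|c_k(\lambda)|=\Delta$. Then
$\delta\le b^{k-2}$, so $k\le2+\log(1/\delta)$. If $\delta_0\le\delta_1$, then
Lemmas \ref{smalldelta} and \ref{dist}(i) give
\[
\|\psi_\mu-\psi_\lambda\|\le C\delta^{1/2}\big(2+\log(1/\delta)\big)K(\lambda).
\]
We now fix $\delta_0\le\min\{\delta_1,1/2\}$ so that the right-hand side is at
most $K(\lambda)/4$ for all $\delta\le\delta_0$. By (\ref{lip}),
$|D(\mu)-D(\lambda)|\le D(\lambda)/2$ for each of the four distances. Also
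$|E(X_1^2)|\le\delta\le1/2$, so $\kappa\ge1/2$. This settles Case II.

\medskip
\textbf{Case III:} $b<\beta$ \textbf{and} $\Delta>\delta_0b^2$.

For $k\ge3$ we have $|c_k(\lambda)|\le b^3<\Delta$. So
$\Delta=\max\{|c_1(\lambda)|,|c_2(\lambda)|\}\asymp R$. Also
$\|\psi_\lambda\|\le2R$. By Lemmas \ref{dist}(i) and \ref{second}, all four
distances of $\lambda$ have order $R$, and
\begin{equation}\label{easy}
K(\mu)\ge cR .
\end{equation}
Since $K\le V$ and $N\le W$, it remains to prove that
\begin{equation}\label{goal}
V(\mu)\le\frac{CR}{\kappa},\quad W(\mu)\le\frac{CR}{\kappa^2},\quad
K(\mu)\ge\frac{cR}{\kappa},\quad N(\mu)\ge\frac{cR}{\kappa^2}.
\end{equation}

\textbf{Subcase III.1:} $q\le q_0$.

Here $q_0$ is the constant of Lemma \ref{smallq}. We have $\kappa\ge1/2$, and that
lemma gives $W(\mu)\le CR$. Together with (\ref{easy}), this proves (\ref{goal}).

\medskip
\textbf{Subcase III.2:} $q>q_0$.

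Write $a=a_1$. Then $a\le b/q_0\le1/2$ and $R\asymp b^2$. By the Schwarz lemma
there are Schur functions $g_1$ and $g_2$ such that
\[
h_1(w)=\frac{a+wg_1(w)}{1+awg_1(w)},\qquad H(w)=\frac{b+wg_2(w)}{1+bwg_2(w)} .
\]
Comparing derivatives at $0$ and using Lemma \ref{second}, we find that
$g_1(0)=c_2(\mu_1)+O(b)$ and $g_2(0)=q^2c_2(\mu_2)+O(b)$. Hence
\[
\kappa\asymp b+\gamma,\qquad\text{where }\gamma=1-|g_1(0)g_2(0)| .
\]
Define Schur functions $x=zg_1(zv)$ and $y=zg_2(zu)$. Equations (\ref{uv}) become
$u-xv=a(1-xuv)$ and $v-yu=b(1-yuv)$. Solving for $u$ and $v$ on the left, we get
\begin{equation}\label{solve}
(1-xy)u=a+bx+O(b|uv|),\qquad(1-xy)v=b+ay+O(b|uv|).
\end{equation}
In particular, for an absolute constant $C_2$,
\begin{equation}\label{crude}
\max\{|u|,|v|\}\le\frac{C_2b}{|1-xy|}.
\end{equation}

\emph{Upper bounds.} We claim that
\begin{equation}\label{fine}
\max\{|u|,|v|\}\le\frac{Cb}{\kappa+|1-xy|}.
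\end{equation}
If $\gamma\le12C_2b$, then $\kappa\asymp b$, and the claim follows from
(\ref{crude}) and $|u|,|v|\le1$. Suppose that $\gamma>12C_2b$. One of the numbers
$1-|g_i(0)|$ is at least $\gamma/2$. At any point where
$\max\{|u|,|v|\}\le1/2$, inequality (\ref{sp1}) therefore gives
$|1-xy|\ge\gamma/6$, and then (\ref{crude}) gives $\max\{|u|,|v|\}<1/2$. The set
of such points is thus open and closed in $\D$, and it contains $0$. So
$|1-xy|\ge\gamma/6\ge c\kappa$ throughout $\D$, and (\ref{fine}) follows from
(\ref{crude}).

Since $\eta_\mu=zuv$, we obtain $W(\mu)\le Cb^2/\kappa^2$. Next,
\[
\frac{2\kappa}{(\kappa+|1-xy|)^2}\le
\frac{(1+\kappa)^2-|xy|^2}{|1+\kappa-xy|^2}
=\re\frac{1+\kappa+xy}{1+\kappa-xy}.
\]
The last function is harmonic and equals $1$ at $z=0$. By (\ref{fine}), the mean
of $|\eta_\mu|$ over each circle $|z|=r$ is at most $Cb^2/\kappa$. Lemma
\ref{dist}(iii) now gives $V(\mu)\le Cb^2/\kappa$.

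\emph{Lower bounds.} We will choose a large absolute constant $M$, and then a
small one $\kappa_0$. If $\kappa\ge\kappa_0$, then the lower bounds follow from
(\ref{easy}). Let $\kappa<\kappa_0$, and take $z$ with $|z|=1-M\kappa$. Put
$x_0=zg_1(0)$ and $y_0=zg_2(0)$. Since $1-|g_i(0)|\le\gamma\le C\kappa$, both
numbers have modulus at least $1/2$ if $\kappa_0$ is small. Choose $\arg z$ so
that $x_0y_0>0$. Replacing $z$ by $-z$ if necessary, we also have $\re x_0\ge0$,
and hence $\re y_0\ge0$. Then
\[
|a+bx_0|\ge b/2,\qquad|b+ay_0|\ge b .
\]
Since $|1-xy|\ge1-|z|\ge Mb$, inequality (\ref{crude}) gives
$|u|,|v|\le C_2/M\le1/2$. By (\ref{sp2}), $|x-x_0|\le2\gamma$ and
$|y-y_0|\le2\gamma$. So the right-hand sides in (\ref{solve}) differ from $a+bx_0$
and $b+ay_0$ by at most $Cb(\kappa+M^{-2})$. We choose $M$ and $\kappa_0$ so that
this is at most $b/4$. Moreover,
\[
|1-xy|\le1-|z|^2(1-\gamma)+4\gamma\le(2M+C)\kappa .
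\]
It follows that $|u|,|v|\ge cb/\kappa$ at our point $z$, and so
$|\psi_\mu(z)|\ge cb^2/\kappa^2$. By Lemma \ref{dist}(i), $K(\mu)\ge cb^2/\kappa$.

If $N(\mu)=1$, then $N(\mu)\ge b^2/\kappa^2$. Otherwise the Cauchy--Schwarz
inequality and Parseval's identity give
\[
\frac{cb^4}{\kappa^3}\le(1-|z|^2)|\psi_\mu(z)|^2\le\sum_{k\ge1}|c_k(\mu)|^2
=\frac12\int(p_\mu-1)^2\,dm\le N(\mu)V(\mu).
\]
The upper bound for $V(\mu)$ then yields $N(\mu)\ge cb^2/\kappa^2$. This proves
(\ref{goal}), and with it all the estimates in Theorem \ref{main}.

\medskip
\textbf{The dependence on $\varepsilon$ cannot be removed.}

Fix $A\ge20$, and let $P(z)=\frac{i}{2A}\sum_{k=1}^{k_0}z^k/k$, with $k_0$ so
large that $|P(1)|\ge A^2+1$. The partial sums of $\sum k^{-1}\sin kx$ are bounded
by $2$, so $|\re P|\le1/A$ in $\D$. For a large integer $l$, define $\mu_1$ by
\[
\psi_1(z)=P(z)+z^l/4 .
\]
This is a probability measure, because $1+2\re\psi_1\ge1/4$. Let $n=2$, and let
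$\mu_2$ be the measure on $\pm1$ with mean $b=1-A/l$. For large $l$ we have
$a_1<b$, $\kappa\ge1/2$, and $N(\lambda)\le2/A+e^{-A}/2$. We will show that
$N(\mu)\ge1/4$. Since $A$ is arbitrary, this proves the last claim of Theorem
\ref{main}.

Equations (\ref{uv}) do not require $EX_1\ge0$, and they hold with
$H(w)=(b+w)/(1+bw)$. They give $\eta_\mu=v(v-b)/(1-bv)$. Hence the function
$F=1+2\psi_\mu=1+2\psi_1(zv)$ satisfies
\[
F=\frac{1+b}{2}\,\zeta+\frac{1-b}{2\zeta},\qquad\text{where }
\zeta=\frac{1-v}{1+v}.
\]
Since $|F|\ge1/4$, for large $l$ the function $|\zeta|$ omits the value $1/8$. It
is less than $1/8$ at the origin, and therefore in all of $\D$. It follows that
$|\zeta|\le(1-b)/|F|$, and so
\[
|1-v|\le\frac{2A}{l\,|F|}\le\frac{8A}{l}.
\]
Take $z=1-l^{-2}$. Then $zv\to1$ as $l\to\infty$, so
$|F(z)|\ge2|P(zv)|-3/2\ge2A^2$ for large $l$. Thus $|1-v|\le1/(lA)$ and
$|1-(zv)^l|\le1/l+1/A$. Consequently
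\[
2\re\psi_\mu(z)\ge\frac12\Big(1-\frac1l-\frac1A\Big)-\frac2A\ge\frac14 ,
\]
as required.

\medskip
\textbf{Proof of Corollary \ref{arrays}:} Suppose first that $\kappa<1/2$. Then
$b<1/2$, $q>1/2$ and $|E(X_1^2)|>1/2$. Hence $a_1\le2b$ and
\begin{equation}\label{res}
W(\lambda)\le8b^2\le16\Delta .
\end{equation}
Since $b\le\kappa$, the inequality $W(\lambda)\le8\kappa^2$ holds for such
$\kappa$, and it is trivial for $\kappa\ge1/2$. By Theorem \ref{main},
\[
cD(\lambda)\le D(\mu)\le C\sqrt{D(\lambda)}\qquad\text{for }D=K,V.
\]
This gives (ii). It also gives (i), because weak convergence to $m$ is
equivalent both to $K\to0$ and to the convergence of every moment to zero. We
have $\Delta/2\le V(\lambda)\le N(\lambda)\le2\sum_k\min\{\Delta,b^k\}$. If
$\limsup b<1$, then weak convergence of $\lambda$ to $m$ is therefore equivalent
to $\Delta\to0$ and to $N(\lambda)\to0$. Now (iii) follows from (ii) and Theorem
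\ref{main}, with (\ref{res}) used for the families that have $\kappa<1/2$.
Finally, $V(\lambda)/\kappa\le8b$. This follows from (\ref{res}) if $\kappa<1/2$,
and from $V(\lambda)\le4b$ otherwise. QED.

\medskip
\textbf{Proof of Theorem \ref{exact}:} Let $t=e^{-2s}$. Solving (\ref{quad}), we
get $U_i=\exp(-s+\arsinh(a_i\sinh s))$. Hence $Z(t)=e^{-\Phi(s)}$, where
\[
\Phi(s)=\sum_i\arsinh(a_i\sinh s)-(n-2)s .
\]
The derivative of the $i$-th summand is
$a_i\cosh s/(1-a_i^2+a_i^2\cosh^2s)^{1/2}$. It is non-decreasing for $s\ge0$, and
it tends to $1$ if $a_i>0$. So $\Phi$ is convex and real-analytic on
$[0,\infty)$, with
\[
\Phi(0)=0,\qquad\Phi'(0)=2-\sum_i(1-a_i),\qquad\Phi'(\infty)\ge1 .
\]
Let $s_*$ be its largest zero. Then $s_*>0$ exactly when $\sum(1-a_i)>2$, and in
that case $\Phi<0$ on $(0,s_*)$. Lemma \ref{major} with $0<s<s_*$ shows that
$\psi_\mu$ is analytic in a neighborhood of the closed disc, so the density is
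real-analytic. With $s=s_*$ it gives $|\eta_\mu|<e^{-2s_*}$ in $\D$, and the
bounds for $p_\mu$ follow from (\ref{poisson}).

Now let $s>s_*\ge0$ and $z=Z(t)\in(0,1)$. If $\mu_i$ is the measure on $\pm1$
with mean $a_i$, then $h_i(w)=(a_i+w)/(1+a_iw)$. By (\ref{moeb}), the point
$(t/U_i)_i$ is the fixed point of $T_z$. Hence $\eta_\mu(z)=t$, and the Poisson
transform (\ref{poisson}) takes the value $\coth s$. If instead $\mu_i$ gives
equal weights to $e^{\pm i\arccos a_i}$, then $h_i(w)=(a_i-w)/(1-a_iw)$, and
$(-t/U_i)_i$ is the fixed point of $T_{-z}$. Hence $\eta_\mu(-z)=-t$, and the
Poisson transform takes the value $\tanh s$. Letting $s\downarrow s_*$, we obtain
the remaining claims, both for $s_*>0$ and for $s_*=0$. QED.

\medskip
\textbf{Proof of Theorem \ref{asymp}:} Let
$q_1=\min\{q_0,\delta_1^2,2^{-12}\}$, and recall that $b\le q$. If
$\Delta\le q^{1/2}b^2$, then (i) follows from Lemma \ref{smalldelta}. Otherwise
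$R\le2q^{-1/2}\Delta$, and (i) follows from Lemma \ref{smallq} and (\ref{Theta}).

In (ii), we may assume that no factor is uniform and that at most one
expectation vanishes, since otherwise $\mu^{(n)}=m$ for large $n$. If
$\sum(1-|EX_i|)$ were finite, then the factor with the smallest $|EX_i|$
could eventually be kept fixed, and $b$ would stay bounded below. By Corollary
\ref{arrays}(i), that factor would be uniform. So the series diverges, and
\[
b\le q\le\exp\Big(2-\sum_{i\le n}(1-|EX_i|)\Big)\to0 .
\]
The density is eventually real-analytic by Theorem \ref{exact}. Since
$0<\Delta\le\|p_\lambda-1\|_\infty\le2b/(1-b)$, part (i) gives the first
asymptotic relation. In the two special cases, the first non-zero term of the
series $p_\lambda(\xi)-1=2\re\sum_kc_k(\lambda)\bar\xi^k$ dominates the sum of the
others, because $|c_k(\lambda)|\le b^k$ and $b\to0$. QED.

\section{Proof of Proposition \ref{key}}\label{keysection}

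We first show that a Schur function which is small on a radial segment is a
strong contraction near that segment.

\begin{lemma}\label{slit}
There is $\theta=\theta(\beta)>0$ with the following property. Let $f$ be a Schur
function such that $|f|\le t\le1$ on a segment $[0,x_0]\subset\D$ with
$|x_0|\ge\beta/2$. If $x\in[0,x_0]$ and $\rho(x,y)\le1/2$, then
\[
|f(y)-f(x)|\le4t^\theta\rho(x,y).
\]
\end{lemma}

\textbf{Proof:} One endpoint of the segment is at pseudo-hyperbolic distance at
least $\beta/4$ from $x$. So there is an automorphism $\chi$ of $\D$ with
$\chi(0)=x$ that maps $[0,\beta/4]$ into the segment. Consider the harmonic
measure of $[0,\beta/4]$ in the slit disc $\D\setminus[0,\beta/4]$, extended by
$1$ on the slit. It is continuous and positive in $\D$. Let $\theta$ be its
minimum over $|w|\le1/2$. The maximum principle for $\log|f\circ\chi|$ gives
$|f(\chi(w))|\le t^\theta$ for $|w|\le1/2$. It remains to apply the Schwarz lemma
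to $f\circ\chi-f(x)$ in this smaller disc. QED.

Choose $t_1>0$ so that $2t_1<\beta^2/4$ and $8t_1^\theta/\beta\le1/2$. Suppose
first that $|\eta_\lambda|\le t\le t_1$ on $J$. This means that $|\eta_1|\le t$ on
$[0,bz_0]$. Consider an initial part of $J$ on which $|\eta_\mu|<b^2/4$. By Lemma
\ref{segment}, $\rho(zv,zb)\le2|\eta_\mu|/b<1/2$ there. So Lemma \ref{slit} gives
\[
|\eta_\mu-\eta_\lambda|=|\eta_1(zv)-\eta_1(zb)|
\le\frac{8t^\theta}{\beta}|\eta_\mu|\le\frac12|\eta_\mu| .
\]
Hence $|\eta_\mu|\le2t<b^2/4$ on this part. By continuity, the largest such part
is all of $J$. Thus $|\eta_\mu|\le2t$ and
$|\eta_\mu-\eta_\lambda|\le Ct^{1+\theta}$ on $J$.

Suppose next that $|\eta_\mu|\le t\le t_1/6$ on $J$. By Lemma \ref{segment},
$|\eta_\lambda|\le6t$ on $J$, and the preceding argument applies with $6t$ in place
of $t$. This proves the claims about the $\eta$-functions. In both situations,
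$|zu|\le4t/\beta$ on $J$. We take $t_0=\min\{t_1/6,\beta/40\}$, so that
$|zu|\le1/10$.

For the last claim we use an integrated form of the subordination equations.

\begin{lemma}\label{logpot}
For $z\in\D$,
\[
L_\mu(z)-L_\lambda(z)=\int_{zb}^{zv}\frac{h_1(w)}{1-wh_1(w)}\,dw
-\int_0^{zu}\frac{wH'(w)}{1-wH(w)}\,dw .
\]
\end{lemma}

\textbf{Proof:} The first integral equals $L_{\mu_1}(zv)-L_\lambda(z)$. Near
$z=0$, the derivative of $L_{\mu_1}(zv)$ is $\psi_\mu\cdot(1/z+v'/v)$. By
(\ref{uv}), the derivative of the second integral is
$zuv'/(1-\eta_\mu)=\psi_\mu v'/v$. The difference of these derivatives is
$\psi_\mu/z=L_\mu'$. Both sides of the identity are analytic in $\D$ and vanish
at $0$, so they coincide. QED.

Let $z\in J$, and integrate along straight segments. By (\ref{sp2}),
$|H(w)-b|\le4(1-b)|w|$ for $|w|\le1/2$. By Cauchy's inequality,
$|H'(w)|\le C(1-b)$ for $|w|\le1/10$. So the second integral is at most
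$C(1-b)|zu|^2$ in modulus.

The path in the first integral has length $|z||v-b|\le4(1-b)|z||zu|$. It lies in
the set $\{w:\rho(w,zb)\le|zu|\}$, which is a Euclidean disc. By Lemma
\ref{segment} and (\ref{sp2}), $|h_1(w)|\le5|u|$ on the path. Also $|w|\le|z|$
there, so $|wh_1(w)|\le1/2$. The first integral is therefore at most
$40(1-b)|zu|^2$ in modulus. Since $|zu|\le4t/\beta$, we conclude that
$|L_\mu-L_\lambda|\le C(1-b)t^2$ on $J$. Proposition \ref{key} is proved.

\section{Conclusion}\label{conclusion}

The distance from a product of free unitary operators to the uniform law is
determined, up to absolute constants, by a Poisson smoothing of one factor and by
the number $\kappa$. This holds for the Kolmogorov distance, for total
variation, and for the uniform norm of the density together with its conjugate
function. For the density alone the same comparison holds as long as $b$ stays
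away from $1$, and it fails without that restriction. When $b\to1$, our results
give only a sufficient condition, $W(\lambda)\to0$, for uniform convergence of
the densities. We have not optimized the constants in Theorem \ref{main}.

The constants in Theorem \ref{exact} are optimal. Its threshold
$\sum(1-a_i)=2$ agrees with the result of \citet{biane97} that the spectrum of
free unitary Brownian motion fills the circle at time $4$. Indeed, at time $T$
this process is a product of $n$ free factors with $a_i=e^{-T/(2n)}$, and
$\sum(1-a_i)\to T/2$ as $n\to\infty$.

\end{document}
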